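\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Po{\mathcal P}
\newcommand\In{\mathcal I}
\newcommand\La{\mathcal L}
\newcommand\x{\mathbf x}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Ehrhart Polynomials by M\"obius Inversion]
{Ehrhart Polynomials of Matroid Polytopes\\ and Polymatroids by M\"obius Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Loera, Haws, and K\"oppe showed that the Ehrhart polynomials of matroid
polytopes, independence matroid polytopes, and integral polymatroids of bounded
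rank can be computed in polynomial time. In the first part of this note we give
a short elementary proof. It rests on a recursion over the lattice of flats,
which follows from one submodular inequality and one identity for the M\"obius
function. In the second part we run the recursion over cyclic flats. For
matroids of arbitrary rank, this takes time polynomial in the number of elements
and the number of bases.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. An \emph{integral
polymatroid rank function} is a map $\psi\colon 2^{[n]}\to\N$ such that
{\bf (1)} $\psi(\emptyset)=0$, {\bf (2)} $\psi(A)\le\psi(B)$ whenever
$A\subseteq B$, and {\bf (3)} $\psi(A\cap B)+\psi(A\cup B)\le\psi(A)+\psi(B)$
for all $A,B$. Property (3) is called \emph{submodularity}. The rank functions
$\varphi$ of \emph{matroids} are those that also satisfy $\varphi(A)\le|A|$. Our
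matroid terminology follows \cite{Oxley}.

Three polytopes are attached to these objects. With the abbreviation
$\x(A)=\sum_{i\in A}x_i$, the \emph{polymatroid} of $\psi$ is
\[
  \Po(\psi)=\{\,\x\in\R^n \mid \x\ge\mathbf 0,\ \x(A)\le\psi(A)
  \text{ for all }A\subseteq[n]\,\}.
\]
For a matroid $M$ with rank function $\varphi$, the incidence vectors of the
bases are the vertices of the \emph{matroid polytope} $\Po(M)$, and those of the
independent sets are the vertices of the \emph{independence matroid polytope}
$\Po^\In(M)$. Edmonds \cite{Edmonds} proved that $\Po(\psi)$ has integral
vertices and that
\begin{equation}\label{eq:edmonds}
  \Po^\In(M)=\Po(\varphi),\qquad
  \Po(M)=\{\,\x\in\Po(\varphi)\mid \x([n])=\varphi([n])\,\}.
\end{equation}

If a polytope $\Po\subseteq\R^n$ has integral vertices, then
$i(\Po,k)=\#(k\Po\cap\Z^n)$ is a polynomial of degree $\dim\Po$ in the positive
integer $k$ \cite{Ehrhart}. This is the \emph{Ehrhart polynomial}. Its leading
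coefficient is the volume of $\Po$, measured in the lattice of its affine hull.
Our main purpose is a new proof of the following result.

\begin{theorem}[De Loera, Haws, and K\"oppe {\cite[Theorem~1]{DHK}}]
\label{thm:main}
Fix an integer $r$. The Ehrhart polynomials, and hence the volumes, of the
following polytopes can be computed in time polynomial in $n$:
\begin{enumerate}[\rm(a)]
\item $\Po(M)$ and $\Po^\In(M)$, where $M$ is a matroid on $[n]$ of rank at most
  $r$, given by an evaluation oracle for its rank function;
\item $\Po(\psi)$, where $\psi$ is an integral polymatroid rank function on
  $[n]$ with values at most $r$, given by an evaluation oracle.
\end{enumerate}
\end{theorem}

For general polytopes of varying dimension, even the volume is $\#P$-hard to
compute \cite{DyerFrieze}. The proof in \cite{DHK} determines the tangent cones
of the three polytopes, bounds and constructs their triangulations, makes the
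simplicial cones half-open, adds the generating functions by the theorem of
Brion and Lawrence, and evaluates the sum at a common pole of its terms using
Todd polynomials. Haws \cite{Haws} later gave another proof of the bound on the
triangulations.

The earlier work closest to ours comes from the theory of valuations. Derksen
and Fink \cite[Theorem~4.2]{DerksenFink} expand the indicator function of a base
polytope as a signed sum over chains of subsets. For matroids, Hampe
\cite{Hampe} and Ferroni \cite{Ferroni} give expansions into Schubert matroids
indexed by chains of cyclic flats. Panzer factored the coefficients into
M\"obius values, and Eberhardt used this to add up the chains one step at a time
(see \cite[Section~3]{Eberhardt} for both). Together with a count of the lattice
points in each Schubert piece, such as that of Fan and Li \cite{FanLi}, these
expansions offer a second route to $i(\Po(M),k)$.

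The proof in Section~\ref{sec:compute} needs neither a decomposition theorem nor
a count for special pieces, and it treats the three polytopes at once. We show
directly that the lattice point enumerator of a flat is determined by those of
the smaller flats (Theorem~\ref{thm:rec}). Iterating this recursion produces
sums over chains weighted by M\"obius values, so it can be viewed as a relative
of the expansions above. Its two ingredients are classical: intersecting with a
minimizer of a submodular function, and an identity of Weisner \cite{Weisner}.
The device of determining a polynomial by a congruence and a degree bound also
appears in Derksen's work on subspace arrangements \cite{Derksen}.

In Section~\ref{sec:varying}, which is not needed for Theorem~\ref{thm:main}, we
let the rank vary. Haws \cite{Haws} records the question, raised by the authors
of \cite{DHK}, whether $i(\Po(M),k)$ can then be computed in time polynomial in
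the number of bases. A small change in the recursion shows that it can.

\begin{theorem}\label{thm:varying}
Let $M$ be a matroid on $[n]$ of any rank. The Ehrhart polynomials of $\Po(M)$
and $\Po^\In(M)$ can be computed
\begin{enumerate}[\rm(a)]
\item from the list of cyclic flats and their ranks, in time polynomial in $n$
  and the number of cyclic flats;
\item from the list of bases, in time polynomial in $n$ and the number of bases.
\end{enumerate}
\end{theorem}

\section{Computing the Ehrhart Polynomials from the Flats}\label{sec:compute}

By \eqref{eq:edmonds}, it is enough to count the lattice points of $k\Po(\psi)$
according to their coordinate sum. Throughout this section, $\psi$ is an
integral polymatroid rank function on $[n]$ with values at most $r$.

\subsection{On the Flats of a Polymatroid}

The \emph{closure} of $A\subseteq[n]$ is the set
$\cl(A)=\{\,e\in[n]\mid\psi(A\cup e)=\psi(A)\,\}$, and $F$ is a \emph{flat} if
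$\cl(F)=F$. The following facts are standard.

\begin{lemma}\label{lem:flats}
The set $\cl(A)$ is the smallest flat containing $A$, and
$\psi(\cl(A))=\psi(A)$. Intersections of flats are flats. Every flat is the
closure of a set with at most $r$ elements.
\end{lemma}

\begin{proof}
For $A\subseteq B$ we have
$0\le\psi(B\cup e)-\psi(B)\le\psi(A\cup e)-\psi(A)$, so $\cl(A)\subseteq\cl(B)$.
Hence adding the elements of $\cl(A)$ to $A$ one by one never raises $\psi$.
This gives $\psi(\cl(A))=\psi(A)$, and therefore $\cl(\cl(A))=\cl(A)$. The first
two sentences follow. Given a flat $F$, start with $S=\emptyset$ and add an
element of $F\setminus\cl(S)$ to $S$ as long as there is one. Each step raises
$\psi(S)$ by at least $1$, so $\cl(S)=F$ after at most $r$ steps.
\end{proof}

Let $\La$ consist of all flats together with $\emptyset$. Ordered by inclusion,
$\La$ is a lattice with top element $[n]$ and meet $G\wedge H=G\cap H$. The
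\emph{M\"obius function} of a finite lattice is defined by
\begin{equation}\label{eq:mu}
  \mu(F,F)=1,\qquad \sum_{A\le G\le F}\mu(G,F)=0\quad\text{for }A<F.
\end{equation}
We need one property of it, whose proof we include.

\begin{lemma}[Weisner \cite{Weisner}]\label{lem:weisner}
Let $Z<F$ be elements of a finite lattice, and let $g$ be a real function with
$g(G)=g(G\wedge Z)$ for all $G\le F$. Then $\sum_{G\le F}\mu(G,F)\,g(G)=0$.
\end{lemma}

\begin{proof}
For $A\le Z$, let $\sigma(A)$ be the sum of $\mu(G,F)$ over all $G\le F$ with
$G\wedge Z=A$. Then
$\sum_{A\le B\le Z}\sigma(B)=\sum_{A\le G\le F}\mu(G,F)=0$, so $\sigma(A)=0$ by
downward induction on $A$. The sum in the statement equals
$\sum_{A\le Z}\sigma(A)g(A)$.
\end{proof}

\subsection{The recursion for the generating functions}

Fix an integer $k\ge1$. For $F\subseteq[n]$ and $\x\in\N^F$, define the
\emph{slack}
\[
  f_\x(A)=k\psi(A)-\x(A),\qquad A\subseteq F.
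\]
It is submodular, because $\x(\cdot)$ is additive. We call $\x$ \emph{feasible
on} $G\subseteq F$ if $f_\x(A)\ge0$ for all $A\subseteq G$. This depends only on
the coordinates of $\x$ in $G$. Put $g_\x(G)=1$ if $\x$ is feasible on $G$, and
$g_\x(G)=0$ otherwise.

\begin{lemma}\label{lem:min}
If $Z$ minimizes $f_\x$ among the subsets of $F$, then
$g_\x(G)=g_\x(G\cap Z)$ for all $G\subseteq F$.
\end{lemma}

\begin{proof}
Feasibility on $G$ implies feasibility on $G\cap Z$. Conversely, if $\x$ is
feasible on $G\cap Z$, then every $A\subseteq G$ satisfies
\[
  f_\x(A)\ \ge\ f_\x(A\cap Z)+f_\x(A\cup Z)-f_\x(Z)\ \ge\ f_\x(A\cap Z)\ \ge\ 0.
  \qedhere
\]
\end{proof}

The generating functions we compute are
\[
  Q_F(t)=\sum_{\x\in\N^F}g_\x(F)\,t^{\x(F)}.
\]
Thus $Q_\emptyset=1$, each $Q_F$ is a polynomial of degree at most $k\psi(F)$,
and $Q_{[n]}$ enumerates $k\Po(\psi)\cap\Z^n$ by coordinate sum. Because of the
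degree bound, the following congruence of power series determines $Q_F$.

\begin{theorem}\label{thm:rec}
For every nonempty $F\in\La$,
\begin{equation}\label{eq:rec}
  Q_F(t)\ \equiv\ -\sum_{G\in\La,\ G\subsetneq F}\mu(G,F)\,
  \frac{Q_G(t)}{(1-t)^{|F\setminus G|}}\pmod{t^{k\psi(F)+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Feasibility on $G$ puts no condition on the coordinates in $F\setminus G$, so
\[
  \sum_{G\in\La,\ G\subseteq F}\mu(G,F)\,\frac{Q_G(t)}{(1-t)^{|F\setminus G|}}
  =\sum_{\x\in\N^F}t^{\x(F)}\sum_{G\in\La,\ G\subseteq F}\mu(G,F)\,g_\x(G).
\]
We must show that the inner sum on the right vanishes when $\x(F)\le k\psi(F)$,
that is, when $f_\x(F)\ge0$. By Lemmas \ref{lem:weisner} and \ref{lem:min}, it
suffices to find a minimizer $Z$ of $f_\x$ with $Z\in\La$ and $Z\ne F$.

If the minimum of $f_\x$ is $0$, take $Z=\emptyset$. Otherwise the minimum is
negative. Let it be attained at $A$, and take $Z=\cl(A)\subseteq F$. Since
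$\psi(Z)=\psi(A)$ and $\x\ge\mathbf 0$, we have $f_\x(Z)\le f_\x(A)<0$. So $Z$
is a minimizer, and $Z\neq F$ because $f_\x(F)\ge0$.
\end{proof}

\begin{example}[The graphic matroid of $K_4$]
The proper flats are four triangles $T$, three pairs $D$ of disjoint edges, six
single edges $e$, and $\emptyset$. Their values $\mu(\cdot,[6])$ are
$-1,-1,2,-6$, respectively. Here $Q_e=1+t+\dots+t^k$ and $Q_D=Q_e^2$, and
\eqref{eq:rec} gives
\begin{align*}
  Q_T&\equiv\frac{3Q_e}{(1-t)^2}-\frac{2}{(1-t)^3}&&\pmod{t^{2k+1}},\\
  Q_{[6]}&\equiv\frac{4Q_T}{(1-t)^3}+\frac{3Q_D}{(1-t)^4}
    -\frac{12Q_e}{(1-t)^5}+\frac{6}{(1-t)^6}&&\pmod{t^{3k+1}}.
\end{align*}
For $k=1$ the coefficient of $t^{3k}$ in $Q_{[6]}$ is
$4\cdot37+3\cdot44-12\cdot50+6\cdot56=16$, the number of spanning trees. For
$k=2$ it is $4\cdot287+3\cdot351-12\cdot406+6\cdot462=101$, in agreement with
\cite[Table~2]{DHK}.
\end{example}

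\subsection{Polynomial-time evaluation of the recursion}

\begin{algorithm}\label{alg:main}
The input is $n$ and an oracle for $\psi$.
\begin{enumerate}[1.]
\item List $\La$ by computing $\cl(S)$ for all $|S|\le r$ and adding
  $\emptyset$. Record the values of $\psi$ on $\La$.
\item Compute $\mu$ from \eqref{eq:mu}.
\item For $k=1,\dots,n+1$, compute all $Q_F$ with $F\in\La$ from \eqref{eq:rec},
  in order of increasing $|F|$. Let $a_k=Q_{[n]}(1)$, and let $b_k$ be the
  coefficient of $t^{k\psi([n])}$ in $Q_{[n]}$.
\item Output the polynomials of degree at most $n$ that interpolate the values
  $a_k$ and the values $b_k$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $a_k=i(\Po(\psi),k)$. If $\psi$ is the rank function of a matroid $M$,
then $a_k=i(\Po^\In(M),k)$ and $b_k=i(\Po(M),k)$ by \eqref{eq:edmonds}. These
Ehrhart polynomials have degree at most $n$, so Algorithm~\ref{alg:main} returns
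them.

Step~1 makes $O(n^{r+1})$ oracle calls and produces a list of length
$N=|\La|=O(n^r)$. Step~2 takes $O(N^3)$ additions and comparisons of sets. In
Step~3 all series can be truncated after degree $d=(n+1)r$, and division by
$1-t$ means taking partial sums of the coefficients. Each of the at most
$(n+1)N^2$ triples $(k,G,F)$ therefore costs $O(n(d+1))$ arithmetic operations.

The numbers involved have polynomially many bits. Indeed, \eqref{eq:mu} gives
$|\mu(G,F)|\le N^{|F\setminus G|}\le N^n$ by induction. Each coefficient of a
truncated series $Q_G/(1-t)^j$ with $0\le j\le|F\setminus G|$ counts vectors
with at most $n$ entries from $\{0,\dots,d\}$, so it is at most $(d+1)^n$.
Step~4 is Lagrange interpolation at the points $1,\dots,n+1$. Hence Steps 2--4
take time polynomial in $n$, $r$, and $N$, and for fixed $r$ the whole algorithm
takes time polynomial in $n$.
\end{proof}

\section{Ehrhart Polynomials of Matroids of Varying Rank}\label{sec:varying}

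Now let $\psi=\varphi$ be the rank function of a matroid $M$. Write $\cyc(A)$
for the union of the circuits contained in $A$, and call $A$ \emph{cyclic} if
$\cyc(A)=A$. The elements of $A\setminus\cyc(A)$ are the coloops of $M|A$, so
\begin{equation}\label{eq:cyc}
  \varphi(A)=\varphi(\cyc(A))+|A\setminus\cyc(A)|.
\end{equation}
The closure of a cyclic set is a cyclic flat, and so is $\cyc(F)$ for any flat
$F$. Consequently the cyclic flats, together with $\emptyset$ and $[n]$, form a
lattice $\La'$ in which $G\wedge Z=\cyc(G\cap Z)$ whenever $Z\ne[n]$. Let $\mu'$
be its M\"obius function.

\begin{lemma}\label{lem:cycrec}
For every nonempty $F\in\La'$,
\[
  Q_F(t)\equiv-\sum_{G\in\La',\ G\subsetneq F}\mu'(G,F)\,Q_G(t)\,
  (1+t+\dots+t^k)^{|F\setminus G|}\pmod{t^{k\varphi(F)+1}}.
\]
\end{lemma}

\begin{proof}
Feasibility on $G$ forces $x_e\le k$ for $e\in G$. Hence
$Q_G(t)(1+\dots+t^k)^{|F\setminus G|}$ is the sum of $g_\x(G)\,t^{\x(F)}$ over
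$\x\in\{0,\dots,k\}^F$. As in Theorem~\ref{thm:rec}, it suffices to show that
$\sum_G\mu'(G,F)g_\x(G)=0$ for every such $\x$ with $f_\x(F)\ge0$.

By \eqref{eq:cyc} and $x_e\le k$, we have $f_\x(\cyc(A))\le f_\x(A)$ for all
$A\subseteq F$. This has two consequences. First, $g_\x(Y)=g_\x(\cyc(Y))$ for
all $Y\subseteq F$. Second, $f_\x$ has a minimizer $Z\in\La'$ with $Z\ne F$:
take $\emptyset$ if the minimum is $0$, and otherwise take $\cl(\cyc(A))$ for
any minimizer $A$. Lemma~\ref{lem:min} now gives
$g_\x(G)=g_\x(G\cap Z)=g_\x(G\wedge Z)$, and Lemma~\ref{lem:weisner} applies.
\end{proof}

For a uniform matroid $\La'=\{\emptyset,[n]\}$, and the lemma reduces to the
familiar description of $i(\Po(M),k)$ as a coefficient of $(1+t+\dots+t^k)^n$.

\begin{proof}[Proof of Theorem~\ref{thm:varying}]
\emph{Part (a).} The input provides $\La'$ and its ranks, where $\varphi([n])$
is obtained from the largest cyclic flat $\cyc([n])$ by \eqref{eq:cyc}. Run
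Steps 2--4 of Algorithm~\ref{alg:main} on $\La'$, using Lemma~\ref{lem:cycrec}
in place of \eqref{eq:rec}. Division by $1-t$ is replaced by multiplication by
$1+\dots+t^k$, and the bounds on the numbers are unchanged. Since the rank is at
most $n$, the time is polynomial in $n$ and $|\La'|$.

\emph{Part (b).} Let $b$ be the number of bases. The Tutte polynomial satisfies
$T_M(x,y)=\sum_{A\subseteq[n]}T_{M|A}(0,y)\,T_{M/A}(x,0)$ by a theorem of Kook,
Reiner, and Stanton \cite{KRS}. At $x=y=1$ the left side is $b$, and all terms
on the right are non-negative. Deletion and contraction show that the value at
$(1,0)$ is at least $1$ for a matroid without loops, and that the value at
$(0,1)$ is at least $1$ for a matroid without coloops. If $A$ is a cyclic flat,
then $M/A$ has no loops and $M|A$ has no coloops, so $A$ contributes at least
$1$. Thus $M$ has at most $b$ cyclic flats.

It remains to list them. Ranks and closures are computed from
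$\varphi(A)=\max_B|A\cap B|$, where $B$ runs over the bases. Every circuit is
the fundamental circuit of some element with respect to some basis, so there are
at most $nb$ circuits and they can be listed in polynomial time. The cyclic
flats are exactly the sets reachable from $\cl(\emptyset)$ by steps
$F\mapsto\cl(F\cup C)$ with $C$ a circuit. A breadth-first search finds them all
in at most $nb^2$ such steps, and part~(a) completes the proof.
\end{proof}

\end{document}
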